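\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktoc=page]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Asym}{Asym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Bx}{Box}

\newtheorem{lma}{Lemma}[section]
\newtheorem{coro}[lma]{Corollary}
\newtheorem{defn}[lma]{Definition}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{theorem}[lma]{Theorem}
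\theoremstyle{definition}
\newtheorem{remark}[lma]{Remark}
\newtheorem{convention}[lma]{Convention}

\begin{document}

\title{All genus mirror symmetry for toric surfaces with a holomorphic two-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a remodeling theorem for toric orbifold surfaces with a holomorphic two-form whose zero divisor is reduced, equivariantly for the torus that preserves the form. The Gromov-Witten invariants of all genera, with arbitrary descendants, are computed by topological recursion with a Prym kernel on a hyperelliptic mirror curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Topological recursion as a B-model}
The Remodeling Conjecture of Bouchard-Klemm-Mari\~no-Pasquetti \cite{BKMP} states that the Chekhov-Eynard-Orantin recursion \cite{EO07} on the mirror curve of a toric Calabi-Yau 3-fold computes its Gromov-Witten (GW) invariants in all genera. It was proved by Eynard-Orantin \cite{EO15}, and by Fang-Liu-Zong \cite{FLZ20} for orbifolds.

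There is a parallel story in dimension one. The conjecture of Norbury-Scott \cite{NS} on the stationary invariants of $\bP^1$ was proved in \cite{DOSS}. It was extended to equivariant descendants in \cite{FLZ17}, to weighted projective lines in \cite{Tang}, and to the open invariants of $\bP^1$ and of footballs in \cite{YZ,LYZ}.

In each of these cases the oscillatory integrals of the Landau-Ginzburg mirror are integrals on a curve. This is automatic in dimension one. In dimension three it follows from the Calabi-Yau condition, which makes the superpotential linear in one variable. Calabi-Yau surfaces have trivial GW theory, so a remodeling theorem for surfaces needs a different mechanism.

\subsubsection{Surfaces with a holomorphic two-form}
By the work of Lee-Parker \cite{LP} and Kiem-Li \cite{KL}, the GW theory of a surface with a holomorphic two-form is concentrated on the zero divisor of the form. A smooth zero divisor is a spin curve, and the resulting invariants are called spin GW invariants. Formulas in low degree were conjectured by Maulik-Pandharipande \cite{MP}. An operator formula for the equivariant theory of the spin curve $(\bP^1,\mathcal O(-1))$ was found by Giacchetto-Kramer-Lewa\'nski-Sauvaget \cite{GKLS}.

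Two results connect this subject with topological recursion. Giacchetto-Kramer-Lewa\'nski \cite{GKL} introduced a $\bZ_2$-equivariant recursion and conjectured that it computes spin Hurwitz numbers, which Alexandrov-Shadrin \cite{AS} proved. In the simplest case the recursion produces the double Hodge integrals of $\bC^2$ with weights $(2,-1)$. Later, Alexandrov-Bychkov-Dunin-Barkowski-Kazarian-Shadrin \cite{ABDKS} showed that a recursion of the same type computes the stationary non-equivariant invariants of $(\bP^1,\mathcal O(-1))$. Both spectral curves are rational.

\subsubsection{A remodeling theorem in dimension two}
These examples raise the problem of finding a mirror curve for an arbitrary toric surface with a reduced canonical divisor. We solve this problem for all semi-projective toric surfaces of this kind with isolated orbifold points. The class contains the blow-ups of $A_n$-resolutions at distinct torus-fixed points, the total spaces of theta characteristics on footballs with odd isotropy, and the index two $T$-singularities $\frac1{4\fg}(1,2\fg-1)$ with their crepant partial resolutions. In the last case the mirror curve has genus $\fg$.

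The two-form has simple zeros exactly when the superpotential is quadratic in one variable. Integrating out that variable leaves a square root, and hence a hyperelliptic curve. We then compare graph sums, following the strategy of \cite{DOSS,FLZ17,FLZ20}. The main step is to show that the flat sections of the A-model become differentials of the second kind with the correct periods. Prym kernels on curves of higher genus have also been used by Fang-Lan-Ma \cite{FLM}, for binary dihedral Calabi-Yau 3-folds.

\subsection{Main Results}
Let $\cX$ be a toric surface as above, and let $T\cong\bC^*$ be the subtorus preserving the two-form, with equivariant parameter $t$. By Proposition \ref{prop:split} it suffices to treat a neighborhood of one connected component of the zero divisor. Its superpotential has the form $sP(Y)+s^2Q(Y)-t\log Y$, where $P$ and $Q$ are Laurent polynomials whose coefficients $c$ are the mirror parameters. We define the mirror curve by
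\[
C:\ \eta^2=2Q(Y),\qquad x=-\frac{P^2}{4Q}-t\log Y,\qquad y=\frac{P}{t\eta}.
\]
The fan determines a Prym kernel $B$ on $C$ (see Section \ref{sec:curve}). Let $\omega_{g,n}$ be the resulting differentials. Let $d\xi_\alpha$ be the value of $B$ at the $\alpha$-th pair of ramification points, and put $D\theta=-d(\theta/dx)$.

\begin{theorem}[see also Theorem \ref{thm:main}]
For $n>0$ and $2g-2+n>0$, under the mirror map we have
\[
\omega_{g,n}=\sum_{\alpha_i,k_i}\lla\hat\phi_{\alpha_1}\bar\psi^{k_1},\dots,\hat\phi_{\alpha_n}\bar\psi^{k_n}\rra^{\cX,T}_{g,n}\prod_{i=1}^nD^{k_i}d\xi_{\alpha_i}(p_i),
\]
where $\{\hat\phi_\alpha\}$ is the normalized canonical basis and $\bar\psi$ is the ancestor class.
\end{theorem}

All descendant invariants follow (Corollary \ref{cor:desc}). In Section \ref{sec:open} we assemble descendants and disk factors into open potentials $F_{g,n}$, whose winding numbers lie in $\bZ+\frac12$. Contour integrals of $\omega_{g,n}$ against powers of $X=e^{-x/t}$ define B-model potentials $W_{g,n}$.

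\begin{theorem}[see also Theorem \ref{thm:open}]
For $n>0$ and $2g-2+n>0$, we have $W_{g,n}=F_{g,n}$.
\end{theorem}

The limit $t\to0$ gives a statement with no equivariant parameter and no mirror map.

\begin{theorem}[see also Theorem \ref{thm:football}]
Let $m$ and $r$ be odd. The stationary and twisted-sector descendant spin invariants of the football $\cF(m,r)$ are, up to explicit factors, the expansion coefficients at $w=0,\infty$ of the differentials of the spectral curve
\[
x=w^r+(q/w)^m,\qquad y=\log w,\qquad B=\frac{dw_1dw_2}{(w_1-w_2)^2}+\frac{dw_1dw_2}{(w_1+w_2)^2}.
\]
\end{theorem}

For $m=r=1$ the last theorem reduces to the one in \cite{ABDKS}, up to normalization.

\section{Equivariant closed Gromov-Witten theory of $\cX$}

\subsection{Geometry of $\cX$ as a toric orbifold}\label{sec:fan}
Let $N=\bZ^2$, and let $\Sigma$ be a fan whose support $|\Sigma|$ is a strictly convex two-dimensional cone. Let $b_0,\dots,b_k$ be the primitive generators of its rays, in order, and let $\sigma_j$ be the cone spanned by $b_{j-1}$ and $b_j$. Denote the toric orbifold by $\cX$ and its toric divisors by $D_j$.

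A primitive linear function $h:N\to\bZ$ defines a two-form, the product of the character $h$ and the invariant form of the torus. It vanishes to order $h(b_j)-1$ along $D_j$. We assume that it is holomorphic with reduced zero divisor $Z$, that is,
\[
h(b_j)\in\{1,2\}\quad\text{for all }j.
\]
We take $h$ to be the second coordinate, call it the \emph{height}, and number the rays from left to right. The torus $T$ is generated by $(1,0)$. Its fixed points are the points $p_\sigma$, one for each two-dimensional cone.

\begin{prop}\label{prop:split}
The $T$-equivariant GW invariants of $\cX$ in a class $\beta\ne0$ vanish unless $\beta$ is supported on one connected component of $Z$.
\end{prop}

\begin{proof}
This is the argument of Kiem-Li \cite{KL}. For a twisted stable map $f:E\to\cX$, the two-form and $df$ give a map $f^*T_\cX\to\omega_E$, hence a map $H^1(f^*T_\cX)\to\bC$. It descends to a cosection of the obstruction sheaf because $\Lambda^2\Omega_E\to\Omega_E\otimes\omega_E$ is zero. The latter fact is \'etale local, so it holds for twisted curves.

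The compact $D_j$ are the only complete curves in $\cX$, and their classes are linearly independent. If $\beta$ involves some $D_j\not\subset Z$, every map of class $\beta$ has a component covering $D_j$, and the cosection is everywhere surjective. It is $T$-invariant, so it induces a surjective cosection on the fixed locus, whose virtual class is then zero. Finally, the image of a stable map is connected.
\end{proof}

The invariants of degree zero are sums over fixed points. At a fixed point outside $Z$ the two tangent lines are dual, and the Hodge classes cancel by Mumford's relation. Thus the theory of $\cX$ is the direct sum of a topological field theory and the theories of the toric neighborhoods of the components of $Z$.

\begin{convention}
From now on $\cX$ is one such neighborhood. In other words, $h(b_j)=2$ for $0<j<k$, and at least one ray has height two.
\end{convention}

The polygon $\Delta$ with consecutive boundary points $0,b_0,\dots,b_k$ is then convex. Put $\cA=(\Delta\cap N)\setminus\{0\}$. The rays of height two have odd first coordinate, so the top face of $\Delta$ has even length $2\fg\ge0$.

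For a cone $\sigma$ with generators $b,b'$, write $f=\Psi(f)b+\Psi'(f)b'$. Let $\Bx(\sigma)$ be the set of $v\in N$ with $0\le\Psi(v),\Psi'(v)<1$. It is the character group of the isotropy group $G_\sigma$, and its nonzero elements lie in the interior of $\sigma$. The tangent weights $\sw,\sw'$ at $p_\sigma$ satisfy $\sw b+\sw'b'=(t,0)$. We regard $t$ as a nonzero complex number.

Let $\deg$ be the function on $|\Sigma|$ that equals $\Psi+\Psi'$ on each $\sigma$. We will use the following facts.
\begin{enumerate}
\item By convexity, $\Psi+\Psi'\le\deg$ on $|\Sigma|$ for each $\sigma$. Also $\deg\le1$ on $\cA$.
\item We have $\deg\ge h/2$, with equality exactly on the cone spanned by the rays of height two.
\item For $v\in\Bx(\sigma)$ we have $\deg v\le3/2$. Indeed, $\deg v=h(v)/2$ and $h(v)\le3$ if both generators have height two. If $h(b')=1$, then $\deg v=(h(v)+\Psi'(v))/2$ and $h(v)\le2$.
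\end{enumerate}

\subsection{Equivariant Gromov-Witten invariants and the $\cS$-operator}
The $T$-equivariant Chen-Ruan cohomology $H$ has a basis $\one_{\sigma,v}$, with $v\in\Bx(\sigma)$. The class $\one_{\sigma,v}$ restricts to the unit of the sector $v$ at $p_\sigma$, and to zero at the other fixed points. Let $\be_{\sigma,v}$ be the dual basis for the Poincar\'e pairing $(\,,)$. Put $\chi=\dim H=\sum_\sigma|G_\sigma|$.

For $\tau\in H$ and $a_i\in H$, let
\[
\lla a_1\psi^{k_1},\dots,a_n\psi^{k_n}\rra_{g,n}=\sum_\beta\sum_{l\ge0}\frac1{l!}\langle a_1\psi^{k_1},\dots,a_n\psi^{k_n},\tau^l\rangle^{\cX,T}_{g,n+l,\beta}.
\]
The Novikov variables are absorbed into $\tau$ by the divisor equation. Ancestor correlators are defined in the same way, with the classes $\bar\psi_i$ pulled back from $\overline{\mathcal M}_{g,n}$. Define $\cS(z)=1+O(z^{-1})$ by
\[
(a,\cS(z)a')=(a,a')+\lla a,\frac{a'}{z-\psi}\rra_{0,2}.
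\]
For $2g-2+n>0$ we have \cite{KM,Zong}
\begin{equation}\label{eq:KM}
\lla\frac{a_1}{z_1-\psi},\dots,\frac{a_n}{z_n-\psi}\rra_{g,n}=\lla\frac{\cS(z_1)a_1}{z_1-\bar\psi},\dots,\frac{\cS(z_n)a_n}{z_n-\bar\psi}\rra_{g,n}.
\end{equation}

\subsection{Mirror theorem of $\cX$}
Write $u^{(l,h)}=Y^ls^h$. The equivariant superpotential on $(\bC^*)^2$ is
\[
W=\sum_{e\in\cA}c_eu^e-t\log Y=sP(Y)+s^2Q(Y)-t\log Y.
\]
We fix logarithms of the $c_{b_j}$. We work near the large radius limit, where the quantities
\[
q_{\sigma,e}=c_e\,c_b^{-\Psi(e)}c_{b'}^{-\Psi'(e)},\qquad e\in\cA\setminus\{b,b'\},
\]
are small for every $\sigma$.

Let $(a)_n=\Gamma(a+n)/\Gamma(a)$ for $n\in\bZ$. For $f=v+nb+n'b'\in N$ with $v\in\Bx(\sigma)$, put
\begin{equation}\label{eq:ell}
\ell_\sigma(u^f)=c_b^{\frac{\sw}z-\Psi(f)}c_{b'}^{\frac{\sw'}z-\Psi'(f)}(-z)^{n+n'}\Big(\Psi(v)-\frac{\sw}z\Big)_n\Big(\Psi'(v)-\frac{\sw'}z\Big)_{n'}\one_{\sigma,v}.
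\end{equation}
Let $M$ be the $\bC[z]$-span of the $u^f$ with $f\in N\cap|\Sigma|$. For $\varphi\in M$, define termwise
\begin{equation}\label{eq:L}
L(\varphi)=\sum_\sigma\ell_\sigma\Big(\varphi\,\exp\sum_{e\in\cA\setminus\{b,b'\}}\frac{c_eu^e}z\Big).
\end{equation}
This is the localization map of \cite{CCIT20}, written at the fixed points. In particular $L(1)$ is the extended $I$-function.

\begin{theorem}[\cite{CCIT15,CCIT20}]\label{thm:CCIT}
There are a mirror map $\tau=\tau(c)$ and a $\bC[z]$-linear map $\Theta$ from $M$ to $H$-valued series without negative powers of $z$, such that
\[
(L(\varphi),a)=(\Theta(\varphi),\cS(z)a),\qquad a\in H.
\]
The mirror map and the coefficients of the powers of $z$ in $\Theta(\varphi)$ converge near the large radius limit.
\end{theorem}

We always take $\tau=\tau(c)$. Since $\cS=1+O(z^{-1})$, the leading terms of $L(\varphi)$ and $\Theta(\varphi)$ at $z=\infty$ agree. In particular $\Theta(\varphi)\in H$ whenever $L(\varphi)=O(1)$.

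\begin{lma}\label{lma:degree}
We have $L(1)=1+O(z^{-1})$, so $\Theta(1)=1$. If $\deg f<3/2$, then $L(u^f)=O(1)$.

Suppose that $\varphi=u^f$ with $\deg f=3/2$, or $\varphi=zu^f$ with $\deg f=1/2$. Then $L(\varphi)=O(z)$. The coefficient of $z$ involves only cones $\sigma$ with two generators of height two, only sectors with $h(v)=1$, and only those $c_e$ with $h(e)=2$.
\end{lma}

\begin{proof}
Consider the term of $L(u^f)$ containing $\prod_e c_e^{d_e}$, where $e\ne b,b'$. Write $f+\sum d_ee=v+nb+n'b'$. Its order in $z$ is at most
\begin{equation}\label{eq:order}
n+n'-\sum d_e=(\Psi+\Psi')(f)-\deg v-\sum d_e\big(1-(\Psi+\Psi')(e)\big)\le\deg f-\deg v.
\end{equation}
If $v=0$ and $f+\sum d_ee\ne0$, then $n>0$ or $n'>0$, since the height is positive. The Pochhammer symbol then has a factor $\sw/z$ or $\sw'/z$, and the order drops by one. If $v\ne0$, then $\deg v\ge1/2$. Equality holds only if $h(v)=1$ and both generators have height two, and in that case $\Psi+\Psi'=h/2$. As the orders are integers, all the assertions follow.
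\end{proof}

\subsection{The graph sum formula for the ancestor potential}
In the coordinates $\tilde u^f=c_b^{\Psi(f)}c_{b'}^{\Psi'(f)}u^f$ we have $\sum c_eu^e=\tilde u^b+\tilde u^{b'}+\sum q_{\sigma,e}\tilde u^e$. Hence $W$ has $|G_\sigma|$ nondegenerate critical points near the solutions of $\tilde u^b=\sw$, $\tilde u^{b'}=\sw'$. At these points $c_eu^e$ is small for $e\ne b,b'$. In total we obtain $\chi$ distinct critical points, which we index by $\alpha$.

\begin{lma}\label{lma:span}
The monomials $u^f$ with $0<\deg f\le3/2$ span the space of functions on these $\chi$ points.
\end{lma}

\begin{proof}
It suffices to check this in the limit, where the points belonging to $\sigma$ form a $G_\sigma$-orbit. Let $0\ne v\in\Bx(\sigma)$. On this orbit $\tilde u^v$ is a nonzero multiple of the character $v$. On the other orbits $|\tilde u^v|=|c_bu^b|^{\Psi(v)}|c_{b'}u^{b'}|^{\Psi'(v)}$ tends to zero.

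The functions $c_{b_j}u^{b_j}$, for $1\le j\le k$, become constant on each orbit. The $j$-th one is nonzero exactly on the orbits of the cones containing $b_j$. By triangularity they span the functions that are constant on orbits.
\end{proof}

Put $\hbar=-z$, and let $W_\alpha$ be the critical values. Let
\[
\Asym_\alpha(\varphi)=\frac1{2\pi\hbar}\int e^{-(W-W_\alpha)/\hbar}\,\varphi\,\frac{dY}Y\frac{ds}s\ \in\bC[[\hbar]]
\]
be the formal stationary phase expansion at the $\alpha$-th point. It depends on a choice of sign. Its constant term is a nonzero multiple of the value of $\varphi|_{z=0}$ at that point.

Let $\mathbf\Gamma_{g,n}$ be the set of connected stable graphs of genus $g$ with $n$ ordered ordinary leaves and any number of unordered dilaton leaves. Each vertex $V$ has a genus $g(V)$ and a marking $\alpha(V)\in\{1,\dots,\chi\}$. Each half-edge has an exponent $k\ge0$, with $k\ge2$ on dilaton leaves. Given series $T_\alpha(\hbar)$ and numbers $E^{\alpha\beta}_{kl}$, we assign the following weights.
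\begin{enumerate}
\item \emph{Vertices.} A vertex $V$ with exponents $k_1,\dots,k_{\val(V)}$ has weight
\[
T_{\alpha(V)}(0)^{2-2g(V)-\val(V)}\int_{\overline{\mathcal M}_{g(V),\val(V)}}\prod_i\psi_i^{k_i}.
\]
\item \emph{Edges.} An edge with markings $\alpha,\beta$ and exponents $k,l$ has weight $E^{\alpha\beta}_{kl}$.
\item \emph{Dilaton leaves.} A dilaton leaf $(\alpha,k)$ has weight $-[\hbar^{k-1}]T_\alpha$.
\end{enumerate}
Once weights of ordinary leaves are given, the \emph{graph sum} is the sum over $\Gamma\in\mathbf\Gamma_{g,n}$ of the product of all weights divided by $|\Aut\Gamma|$.

Givental's formula \cite{Giv} was extended to toric orbifolds by Zong \cite{Zong}. We use it in the form where the $R$-matrix is given by stationary phase.

\begin{theorem}[{\cite[Proposition 5.23]{Iri}}]\label{thm:Giv}
The series $\Asym_\alpha(\varphi)$ depends only on $\Theta(\varphi)$. If $\Theta(\varphi)\in H$, its constant term is $(\Theta(\varphi),\hat\phi_\alpha)$, where $\{\hat\phi_\alpha\}$ is the orthonormal canonical basis of quantum cohomology. Put
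\[
T_\alpha=\Asym_\alpha(1),\qquad R_{\beta\alpha}=\Asym_\alpha(\Theta^{-1}\hat\phi_\beta).
\]
Then
\begin{equation}\label{eq:edge}
\sum_{k,l}E^{\alpha\beta}_{kl}\hbar^k\psi^l=\frac{\delta_{\alpha\beta}-\sum_\gamma R_{\gamma\alpha}(\hbar)R_{\gamma\beta}(\psi)}{\hbar+\psi}
\end{equation}
is a power series. The correlator $\lla\hat\phi_{\gamma_1}\bar\psi^{j_1},\dots,\hat\phi_{\gamma_n}\bar\psi^{j_n}\rra_{g,n}$ is the graph sum in which the $i$-th ordinary leaf $(\alpha,k)$ has weight $[\hbar^{k-j_i}]R_{\gamma_i\alpha}$.
\end{theorem}

\section{Open potentials of $\cX$}\label{sec:open}

\subsection{Disk factor}
Let $b=(a,2)$ be a ray of height two, and let $\mu\in\bZ+\frac12$. Let $\sigma$ be the cone to the right of $b$ if $\mu>0$, and to the left if $\mu<0$. If there is no such cone, put $\mathbf d_{b,\mu}=0$. Otherwise let $b'=(a',h')$ be its other generator. Then
\[
\Psi'(l,h)=\frac{2l-ah}{2a'-ah'}.
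\]
Put $z=t/\mu$ and $\nu=2\mu/(2a'-ah')>0$. We have $\sw'/z=\nu$ and $\sw/z=-h'\nu/2$.

Since $a$ is odd, there is a unique lattice point with $\Psi'=\nu$ and $0\le\Psi<1$. Write it as $v_\mu+\lfloor\nu\rfloor b'$, with $v_\mu\in\Bx(\sigma)$. It satisfies $2l-ah=2\mu$, so its height $H_\mu$ is odd. Define
\begin{equation}\label{eq:disk}
\mathbf d_{b,\mu}=\frac{(H_\mu-2)!!\,(-z)^{(H_\mu-1)/2}}{2^{H_\mu/2}\,\lfloor\nu\rfloor!\,z^{\lfloor\nu\rfloor}}\;\be_{\sigma,v_\mu}.
\end{equation}

\begin{lma}\label{lma:disk}
For $f\in N$ of positive height, $(\ell_\sigma(u^f),\mathbf d_{b,\mu})$ is regular at $z=t/\mu$. Its value there is zero unless $j=\nu-\Psi'(f)$ is a nonnegative integer. In that case, with $H=h(f)+jh'$, the value is
\begin{equation}\label{eq:diskvalue}
\frac{c_{b'}^j}{j!\,z^j}\cdot\frac{(H-2)!!\,(-z)^{(H-1)/2}}{(2c_b)^{H/2}}.
\end{equation}
\end{lma}

\begin{proof}
The point $f$ lies in the sector $v_\mu$ exactly when $j\in\bZ$. In that case $n'=\lfloor\nu\rfloor-j$ and $n=(H-H_\mu)/2$ in \eqref{eq:ell}. The monomial in $c$ is $c_b^{-H/2}c_{b'}^j$, and the other two factors are
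\[
(-z)^n\Big(\frac{H_\mu}2\Big)_n=\Big(-\frac z2\Big)^n\frac{(H-2)!!}{(H_\mu-2)!!},\qquad(-z)^{n'}(-\lfloor\nu\rfloor)_{n'}=z^{n'}\frac{\lfloor\nu\rfloor!}{j!}.
\]
The first is finite because $H_\mu$ is odd. The second is zero for $j<0$. Now multiply by \eqref{eq:disk}.
\end{proof}

\subsection{Generating functions}
\begin{defn}
For rays $b^1,\dots,b^n$ of height two and $2g-2+n>0$, let
\[
F_{g,n}(X_1,\dots,X_n)=\sum_{\mu_i\in\bZ+\frac12}\lla\frac{\mathbf d_{b^1,\mu_1}}{t/\mu_1-\psi},\dots,\frac{\mathbf d_{b^n,\mu_n}}{t/\mu_n-\psi}\rra_{g,n}\prod_{i=1}^n\frac{X_i^{\mu_i}}{\mu_i}.
\]
\end{defn}

The substitution $z_i=t/\mu_i$ is made in the finite sum on the right of \eqref{eq:KM}, term by term in $c$. It is allowed by Theorem \ref{thm:CCIT} and Lemma \ref{lma:disk}.

\begin{remark}
This expression has the shape of the localization formula for open invariants, and we take it as the definition. We do not use a moduli space of bordered maps.
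\end{remark}

\section{Mirror curve and topological recursion}

\subsection{Mirror curve}\label{sec:curve}
Near the large radius limit, $Q$ has $2\fg$ simple zeros in $\bC^*$. We assume that $P$ does not vanish at any of them, which holds for generic $c$. Let $C$ be the compact curve $\eta^2=2Q(Y)$. It is branched at these zeros and at $0$ and $\infty$, so it has genus $\fg$. A function or form is \emph{odd} if the involution $\iota:\eta\mapsto-\eta$ changes its sign. Put
\[
x=-\frac{P^2}{4Q}-t\log Y,\qquad y=\frac P{t\eta}.
\]
The function $x$ is the value of $W$ at its critical point $s=-P/2Q$ in the variable $s$.

On the $Y$-line, $dx$ has double poles at the zeros of $Q$. At $\infty$ it has a pole of order $1$ if $h(b_k)=2$, and of order $1+|G_{\sigma_k}|$ otherwise. The analogous statement holds at $0$. The cones with two generators of height two contribute $4\fg$ to $\chi$. Hence $dx$ has exactly $\chi$ zeros, and these are the critical points found above. Over each we choose a point $P_\alpha\in C$, and a coordinate $\zeta_\alpha$ with $x=W_\alpha+\zeta_\alpha^2/2$. From $x=-t^2y^2/2-t\log Y$ we see that $dy(P_\alpha)\ne0$.

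For each ray $b=(a,2)$, fix a circle $\gamma_b=\{|Y|=\mathrm{const}\}$ that avoids the zeros of $dx$ and on which $|Q-c_bY^a|<|c_bY^a|$. Since $a$ is odd, its preimage is a connected separating curve in $C$. If $\sigma$ has generators $b=(a,2)$ and $b'=(a',2)$, let $C_\sigma$ be the compact curve
\[
\eta^2=2(c_bY^a+c_{b'}Y^{a'}).
\]
As the $q_{\sigma,e}$ tend to zero, the part of $C$ between $\gamma_b$ and $\gamma_{b'}$ deforms to the complement of two disks in $C_\sigma$. This gives an orthogonal decomposition $H^1(C)=\bigoplus_\sigma H^1(C_\sigma)$. Define
\[
\Lambda=\bigoplus_\sigma H^{0,1}(C_\sigma)\subset H^1(C;\bC).
\]
The subspace $\Lambda$ is Lagrangian and flat for the Gauss-Manin connection. The Hodge Hermitian form is negative definite on it, so it is a complement of $H^{1,0}(C)$.

Let $B_\Lambda$ be the unique symmetric bidifferential whose only pole is a double pole of biresidue one on the diagonal, and such that the class of $B_\Lambda(\cdot,p')$ lies in $\Lambda$. The \emph{Prym kernel} is
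\[
B(p,p')=B_\Lambda(p,p')-B_\Lambda(p,\iota p').
\]
It is symmetric, and odd in each variable. As in \cite{GKL}, the recursion runs over one point from each pair of ramification points. Put $\omega_{0,1}=0$ and $\omega_{0,2}=B$. For $2g-2+n>0$ and $I=\{1,\dots,n-1\}$, put
\begin{align*}
\omega_{g,n}(p_1,\dots,p_n)=\sum_{\alpha=1}^\chi\Res_{p=P_\alpha}&\frac{\int_p^{\hat p}B(p_n,\cdot)}{2(y(p)-y(\hat p))\,dx(p)}\Big(\omega_{g-1,n+1}(p,\hat p,p_I)\\
&+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(p,p_{I_1})\,\omega_{g_2,|I_2|+1}(\hat p,p_{I_2})\Big),
\end{align*}
where $\zeta_\alpha(\hat p)=-\zeta_\alpha(p)$.

\subsection{The B-model graph sum}
For a meromorphic form $\theta$, let
\[
\langle\theta\rangle_\alpha=\frac1{\sqrt{2\pi\hbar}}\int e^{-\zeta_\alpha^2/2\hbar}\,\theta
\]
be the formal Gaussian integral. It sends $\zeta_\alpha^{2j}d\zeta_\alpha$ to $(2j-1)!!\,\hbar^j$ for all $j\in\bZ$, and it kills odd powers. With $z=-\hbar$, it vanishes on every form $(z\,d+dx)G$, where $G$ is a meromorphic function. For $D\theta=-d(\theta/dx)$ we have
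\begin{equation}\label{eq:D}
\theta-zD\theta=(z\,d+dx)(\theta/dx).
\end{equation}

Define
\[
d\xi_{\beta,l}=(2l-1)!!\Res_{p'=P_\beta}\zeta_\beta(p')^{-2l-1}B(\cdot,p'),\qquad d\xi_\beta=d\xi_{\beta,0}.
\]
Let $B^{\alpha\beta}_{i,j}$ be the Taylor coefficients of the regular part of $B$ in $(\zeta_\alpha,\zeta_\beta)$, and put $\check E^{\alpha\beta}_{kl}=(2k-1)!!(2l-1)!!B^{\alpha\beta}_{2k,2l}$. Then
\begin{equation}\label{eq:xi}
\langle d\xi_{\beta,l}\rangle_\alpha=\delta_{\alpha\beta}(-\hbar)^{-l-1}+\sum_{k\ge0}\check E^{\alpha\beta}_{kl}\hbar^k.
\end{equation}

The following result holds for arbitrary local spectral curves. We state it in our normalization.

\begin{theorem}[{\cite{Eyn}, \cite[Theorem 3.7]{DOSS}}]\label{thm:DOSS}
For $2g-2+n>0$, the form $\omega_{g,n}$ is the graph sum with the series $\check T_\alpha=\langle dy\rangle_\alpha$, the edge weights $\check E^{\alpha\beta}_{kl}$, and the weight $d\xi_{\alpha,k}(p_i)$ on the $i$-th ordinary leaf $(\alpha,k)$.
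\end{theorem}

Let $\cV$ be the space of odd meromorphic forms with the following properties. They have poles only at the $P_\alpha$ and $\iota P_\alpha$. Their principal parts contain only even powers of $\zeta_\alpha$. Their classes lie in $\Lambda$.

An element $\theta\in\cV$ is determined by its principal parts, since $\Lambda\cap H^{1,0}=0$. Equivalently, it is determined by the polar parts of the series $\langle\theta\rangle_\alpha$. The $d\xi_{\alpha,k}$ form a basis of $\cV$. The operator $D$ preserves $\cV$ and raises pole orders by two, so the $D^kd\xi_\alpha$ form another basis.

\subsection{Gaussian reduction}
Let $m_j$ be the $j$-th moment of the Gaussian with mean $-P/\eta^2$ and variance $-z/\eta^2$. Thus
\[
m_0=1,\qquad m_1=-\frac P{\eta^2},\qquad m_2=\frac{P^2}{\eta^4}-\frac z{\eta^2}.
\]
Define a $\bC[z]$-linear map from monomials of positive height to odd forms by
\[
\rho(Y^ls^h)=Y^l\,m_{h-1}\frac{dY}{Y\eta}.
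\]
In other words, by analytic continuation in $Q$ and $z$,
\begin{equation}\label{eq:gauss}
e^{-P^2/4Qz}\rho(\varphi)=\frac{dY}Y\,\frac1{\sqrt{-2\pi z}}\int_{-\infty}^\infty e^{(sP+s^2Q)/z}\,\varphi\,\frac{ds}s.
\end{equation}

\begin{lma}\label{lma:reduction}
For a suitable choice of the sign of $\Asym_\alpha$, we have $\Asym_\alpha(\varphi)=\langle\rho(\varphi)\rangle_\alpha$ for every $\varphi\in M$ with no term of height zero. Moreover $T_\alpha=\check T_\alpha$.
\end{lma}

\begin{proof}
For the first claim, integrate over $s$ first and use \eqref{eq:gauss}. For the second, $\Asym_\alpha(Y\partial_YW)=0$ gives $t\Asym_\alpha(1)=\Asym_\alpha(sYP'+s^2YQ')$. Finally,
\[
\rho(sYP'+s^2YQ')=\Big(P'-\frac{PQ'}{2Q}\Big)\frac{dY}\eta=d\Big(\frac P\eta\Big)=t\,dy.\qedhere
\]
\end{proof}

\subsection{B-model open potentials}
The function $X=e^{-x/t}=Ye^{ty^2/2}$ need not be a local coordinate near $\gamma_b$. We therefore define coefficients by contour integrals, as is done in \cite{YZ,LYZ}.

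Over $\gamma_b$, define $Y^{1/2}$ by $\eta=(2c_b)^{1/2}Y^{a/2}(Q/c_bY^a)^{1/2}$, with the principal branch of the last factor. For $\mu\in\bZ+\frac12$, the function $X^{-\mu}=Y^{-\mu}e^{-\mu ty^2/2}$ is odd. Hence $X^{-\mu}\theta$ descends to $\gamma_b$ for every odd form $\theta$. Define
\[
\fh_{b,\mu}(\theta)=\frac1{2\pi i}\oint_{\gamma_b}X^{-\mu}\theta,
\]
\[
W_{g,n}(X_1,\dots,X_n)=\sum_{\mu_i\in\bZ+\frac12}(\fh_{b^1,\mu_1}\otimes\dots\otimes\fh_{b^n,\mu_n})(\omega_{g,n})\prod_{i=1}^n\frac{X_i^{\mu_i}}{\mu_i}.
\]

\section{Mirror Symmetry}

\subsection{Identification of flat sections}
Let $M_{3/2}\subset M$ be the $\bC$-span of the $u^f$ with $0<\deg f\le3/2$ and the $zu^f$ with $\deg f=1/2$. For $\varphi\in M_{3/2}$ we have $\rho(\varphi)=\rho^0+z\rho^1$, where $\rho^0$ and $\rho^1$ do not depend on $z$. Put
\[
\theta_\varphi=\rho^1-d(\rho^0/dx).
\]
Then
\begin{equation}\label{eq:theta}
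\rho(\varphi)-z\theta_\varphi=(z\,d+dx)(\rho^0/dx).
\end{equation}

\begin{lma}\label{lma:poles}
The form $\theta_\varphi$ is holomorphic away from the zeros of $dx$. There it has at most double poles, without residues.
\end{lma}

\begin{proof}
The elements $zu^f$ with $\deg f=1/2$ give the usual basis $Y^{l-1}dY/\eta$ of holomorphic forms. So let $\varphi=u^f$ with $f=(l,h)$, where necessarily $h\le3$. The claim at the zeros of $dx$ is clear. It remains to examine the branch points.

At a zero of $Q$, the function $\eta$ is a local coordinate, and $dx=P^2Q'\eta^{-4}(1+O(\eta^2))\,dY$. If $h\le2$, then $\rho^1=0$ and $\rho^0/dx=O(\eta)$. If $h=3$, then
\[
\frac{\rho^0}{dx}=\frac{Y^{l-1}}{Q'\eta}+O(\eta),\qquad\rho^1=-\frac{Y^{l-1}dY}{\eta^3}.
\]
Since $d\eta=Q'dY/\eta$, the poles of $\rho^1$ and $d(\rho^0/dx)$ cancel.

Now let $Y\to\infty$, and let $(a,2)$ be the last ray of height two. The form $\rho^1$ is nonzero only if $h=3$. In that case $l<3a/2$, so $\rho^1$ is holomorphic at infinity. We show that $\rho^0/dx$ is bounded.

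If $h(b_k)=2$, then $dx\sim-t\,dY/Y$ and $P/Q=O(Y^{-a/2})$. Therefore $\rho^0/dx=O(Y^{l-ah/2})$, and $l\le ah/2$ because $f\in|\Sigma|$. If $b_k=(p,1)$, then $dx$ has exact order $Y^{2p-a}dY/Y$, and $\rho^0/dx=O(Y^\epsilon)$ with
\[
\epsilon=l+h(p-a)-\tfrac32(2p-a)=(2p-a)\big((\Psi+\Psi')(f)-\tfrac32\big).
\]
Here $\Psi$ and $\Psi'$ belong to $\sigma_k$. Since $(\Psi+\Psi')(f)\le\deg f\le3/2$, we get $\epsilon\le0$. The point $Y=0$ is symmetric.
\end{proof}

\begin{prop}\label{prop:flat}
If $\varphi\in M_{3/2}$ and $[\theta_\varphi]\in\Lambda$, then $\Theta(\varphi)\in H$.
\end{prop}

\begin{proof}
We must show that the coefficient of $z$ in $L(\varphi)$ vanishes. By Lemma \ref{lma:degree}, we may fix a cone $\sigma$ with generators $b=(a,2)$ and $b'=(a',2)$. For $f=(l,h)$ with $h$ odd and positive, consider the form
\[
\varpi_f=(h-2)!!\,(-z)^{(h-1)/2}\frac{Y^{l-1}dY}{\eta^h}
\]
on $C_\sigma$. It is odd and has poles only at branch points, so it has no residues. The equation of $C_\sigma$ and the exact form $d(Y^l\eta^{-h})$ give
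\begin{align*}
c_b[\varpi_{f+b}]+c_{b'}[\varpi_{f+b'}]&=-z\tfrac h2[\varpi_f],\\
a\,c_b[\varpi_{f+b}]+a'c_{b'}[\varpi_{f+b'}]&=-z\,l\,[\varpi_f].
\end{align*}
Equivalently, $c_b[\varpi_{f+b}]=-z\Psi(f)[\varpi_f]$ and $c_{b'}[\varpi_{f+b'}]=-z\Psi'(f)[\varpi_f]$.

Write $f=v+nb+n'b'$. Since $h$ is odd, $v\ne0$, and so $\Psi(f)$ and $\Psi'(f)$ are not integers. The two relations can therefore be applied in both directions, and they give
\begin{equation}\label{eq:period}
[\varpi_f]=c_b^{-n}c_{b'}^{-n'}(-z)^{n+n'}(\Psi(v))_n(\Psi'(v))_{n'}\,[\varpi_v].
\end{equation}
Up to the factor $c_b^{\Psi(v)}c_{b'}^{\Psi'(v)}$, this coefficient is the leading term of \eqref{eq:ell} at $z=\infty$.

The group $G_\sigma$ acts on $C_\sigma$, with $\eta$ transforming like $s^{-1}$, and $\varpi_v$ has character $v$. The $\varpi_v$ with $h(v)=1$ form a basis of $H^{1,0}(C_\sigma)$. Those with $h(v)=3$ have different characters, so their classes lie in $H^{0,1}(C_\sigma)$.

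Let $\varphi_1$ be the part of $\varphi$ consisting of the terms $u^f$ with $h(f)=3$ and the terms $zu^f$. By \eqref{eq:order}, only $\varphi_1$ contributes to the coefficient of $z$ at $\sigma$. Expand $z\rho^1$ by the binomial series in $Q-c_bY^a-c_{b'}Y^{a'}$. The series converges on cycles representing a basis of $H_1(C_\sigma)$. It is the image of
\[
\varphi_1\exp\sum_{h(e)=2,\ e\ne b,b'}\frac{c_eu^e}z
\]
under $u^f\mapsto\varpi_f$.

Compare this with \eqref{eq:L}, using \eqref{eq:period} and Lemma \ref{lma:degree}. For $h(v)=1$, the coefficient of $z\one_{\sigma,v}$ in $L(\varphi)$ is a nonzero multiple of the $[\varpi_v]$-coordinate of the projection of $[\rho^1]$ to $H^{1,0}(C_\sigma)$. This projection is zero, because $[\rho^1]=[\theta_\varphi]\in\Lambda$.
\end{proof}

We call $\varphi\in M_{3/2}$ \emph{flat} if $[\theta_\varphi]\in\Lambda$.

\begin{prop}\label{prop:R}
Every class in $H$ is $\Theta(\varphi)$ for some flat $\varphi$. For flat $\varphi$ we have
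\[
\theta_\varphi=\sum_\alpha(\Theta(\varphi),\hat\phi_\alpha)\,d\xi_\alpha.
\]
Moreover $R_{\beta\alpha}(\hbar)=-\hbar\langle d\xi_\beta\rangle_\alpha$.
\end{prop}

\begin{proof}
Since $\Lambda$ is a complement of $H^{1,0}(C)$, each $u^f\in M_{3/2}$ becomes flat after adding a combination of the $zu^{f'}$ with $\deg f'=1/2$. This does not change its value at $z=0$. The first claim now follows from Lemma \ref{lma:span}, Theorem \ref{thm:Giv} and Proposition \ref{prop:flat}.

By Lemma \ref{lma:poles}, $\theta_\varphi$ is a linear combination of the $d\xi_\alpha$. By Lemma \ref{lma:reduction} and \eqref{eq:theta},
\[
\Asym_\alpha(\varphi)=-\hbar\langle\theta_\varphi\rangle_\alpha.
\]
At $\hbar=0$ this identifies the coefficients, by \eqref{eq:xi}. Taking $\Theta(\varphi)=\hat\phi_\beta$ gives the formula for $R$.
\end{proof}

\subsection{Identification of graph sums}

\begin{theorem}\label{thm:main}
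For $n>0$ and $2g-2+n>0$, we have
\[
\omega_{g,n}=\sum_{\alpha_i,k_i}\lla\hat\phi_{\alpha_1}\bar\psi^{k_1},\dots,\hat\phi_{\alpha_n}\bar\psi^{k_n}\rra_{g,n}\prod_{i=1}^nD^{k_i}d\xi_{\alpha_i}(p_i).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Giv}, the right side is the graph sum with the data $T_\alpha$ and $E^{\alpha\beta}_{kl}$, in which an ordinary leaf $(\beta,l)$ has weight
\[
\vartheta_{\beta,l}=\sum_\gamma\sum_{j=0}^l\big([\psi^{l-j}]R_{\gamma\beta}(\psi)\big)D^jd\xi_\gamma\in\cV.
\]
The weights of vertices and dilaton leaves agree with those of Theorem \ref{thm:DOSS}, by Lemma \ref{lma:reduction}.

By \eqref{eq:D} and Proposition \ref{prop:R}, $\langle D^jd\xi_\gamma\rangle_\alpha=(-\hbar)^{-j-1}R_{\gamma\alpha}(\hbar)$. Expanding in $\psi/\hbar$ and using \eqref{eq:edge}, we get
\[
\sum_l\psi^l\langle\vartheta_{\beta,l}\rangle_\alpha=-\frac{\sum_\gamma R_{\gamma\alpha}(\hbar)R_{\gamma\beta}(\psi)}{\hbar+\psi}=\sum_l\psi^l\Big(\delta_{\alpha\beta}(-\hbar)^{-l-1}+\sum_kE^{\alpha\beta}_{kl}\hbar^k\Big).
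\]
Compare this with \eqref{eq:xi}. The polar parts agree, so $\vartheta_{\beta,l}=d\xi_{\beta,l}$. The regular parts then give $E^{\alpha\beta}_{kl}=\check E^{\alpha\beta}_{kl}$. Thus the two graph sums agree term by term.
\end{proof}

\subsection{Full descendant and open mirror symmetry}
For $a\in H$, define a linear functional $\cL_{a,z}$ on $\cV$ by
\[
\cL_{a,z}(D^k\theta_\varphi)=z^{-k-1}(L(\varphi),a),\qquad\varphi\text{ flat}.
\]
By Theorem \ref{thm:CCIT} and Proposition \ref{prop:R}, it is well defined, and it sends $D^kd\xi_\alpha$ to $z^{-k-1}(\hat\phi_\alpha,\cS(z)a)$. Theorem \ref{thm:main} and \eqref{eq:KM} give the following.

\begin{coro}\label{cor:desc}
For $n>0$ and $2g-2+n>0$, we have
\[
\lla\frac{a_1}{z_1-\psi},\dots,\frac{a_n}{z_n-\psi}\rra_{g,n}=(\cL_{a_1,z_1}\otimes\dots\otimes\cL_{a_n,z_n})(\omega_{g,n}).
\]
\end{coro}

\begin{theorem}\label{thm:open}
For $n>0$, $2g-2+n>0$, and any rays $b^1,\dots,b^n$ of height two, we have $W_{g,n}=F_{g,n}$.
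\end{theorem}

\begin{proof}
By Corollary \ref{cor:desc}, it suffices to show that $\fh_{b,\mu}=\cL_{\mathbf d_{b,\mu},z}$ on $\cV$, where $z=t/\mu$. We have $X^{-\mu}=e^{x/z}$, so $\fh_{b,\mu}$ kills $(z\,d+dx)G$ for odd $G$. By \eqref{eq:D} and \eqref{eq:theta},
\[
\fh_{b,\mu}(D^k\theta_\varphi)=z^{-k-1}\fh_{b,\mu}(\rho(\varphi)).
\]
It remains to prove that $\fh_{b,\mu}(\rho(\varphi))=(L(\varphi),\mathbf d_{b,\mu})$.

Expand \eqref{eq:gauss} in powers of $P$ and $Q-c_bY^a$. The series converges absolutely on $\gamma_b$ when $c$ is close enough to the limit. This gives
\[
\fh_{b,\mu}(\rho(\varphi))=\fh^0\Big(\varphi\exp\sum_{e\ne b}\frac{c_eu^e}z\Big),
\]
where $\fh^0$ is the Gaussian integral for the single term $c_bu^b$, followed by extraction of the coefficient of $Y^\mu$. Explicitly, $\fh^0(Y^ls^H)=0$ unless $2l-aH=2\mu$. In that case $H$ is odd, and
\[
\fh^0(Y^ls^H)=(H-2)!!\,(-z)^{(H-1)/2}(2c_b)^{-H/2}.
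\]

If there is no cone on the side of $b$ determined by $\mu$, no monomial of $M$ satisfies this condition, and both sides are zero. Otherwise the condition says that $\Psi'=\nu$. Hence $\fh^0(u^f\exp(c_{b'}u^{b'}/z))$ has at most one nonzero term, and this term is \eqref{eq:diskvalue}. The claim follows from Lemma \ref{lma:disk} and \eqref{eq:L}.
\end{proof}

\subsection{Finite generation and crepant transformations}
Let $\varpi_1,\dots,\varpi_\fg$ be the holomorphic forms $Y^{l-1}dY/\eta$ on $C$. Let $B_0$ be Klein's algebraic bidifferential on $C$, whose coefficients are rational in $c$. Then $B_\Lambda=B_0+\sum\kappa_{ij}\varpi_i\varpi_j$ for a symmetric matrix $\kappa(c)$.

\begin{coro}
The generating form in Theorem \ref{thm:main} is a polynomial of degree at most $3g-3+2n$ in the $\fg(\fg+1)/2$ functions $\kappa_{ij}$. Its coefficients are rational in $c$ and $t$, and depend only on the polygon $\Delta$. The form continues analytically along every path on which $C$ stays smooth and $dx$ keeps $\chi$ simple zeros on the $Y$-line.
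\end{coro}

\begin{proof}
Each term of the iterated recursion contains $3g-3+2n$ factors linear in $B$. The sums of residues are symmetric in the zeros of $dx$, hence rational. Parallel transport preserves the negativity of $\Lambda$, so $\Lambda$ stays complementary to $H^{1,0}(C)$ and $\kappa$ stays finite.
\end{proof}

In particular, the singularity $\frac1{4\fg}(1,2\fg-1)$ and all its toric crepant partial resolutions are governed by one polynomial for each $(g,n)$. A crepant transformation changes only the matrix $\kappa$.

\subsection{The non-equivariant limit for spin footballs}
Let $m$ and $r$ be odd and positive, and take
\[
b_0=\big(\tfrac{1-m}2,1\big),\qquad b_1=(1,2),\qquad b_2=\big(\tfrac{1+r}2,1\big).
\]
Then $D_1$ is the football $\cF(m,r)$, and $\cX$ is the total space of its theta characteristic. The \emph{spin invariants} $\langle\cdots\rangle_{g,n,d}$ are the invariants of $\cX$ in the class $d[D_1]$ at $t=0$. For $d=0$, the existence of the limit for the insertions below is part of the proof.

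For odd $j$ with $0<j<2r$ and $j\ne r$, let $\be_{j,r}$ be $r$ times the unit of the twisted sector at $p_{\sigma_2}$ that acts on the tangent line of $D_1$ by $e^{2\pi ij/r}$. Let $\be_{r,r}=rD_2$, which is a lift of the point class of the football. Put $\varepsilon_{j,r}=-\frac12$ for $j\le r$ and $\varepsilon_{j,r}=1$ for $j>r$. Define $\be_{j,m}$ and $\varepsilon_{j,m}$ in the same way at $p_{\sigma_1}$.

Let $F=w^r+(q/w)^m$, with $q\ne0$. Let $\omega^0_{g,n}$ be defined by the recursion of Section \ref{sec:curve} for
\[
x=F,\qquad y=\log w,\qquad B=\frac{dw_1dw_2}{(w_1-w_2)^2}+\frac{dw_1dw_2}{(w_1+w_2)^2},
\]
using one point from each pair $\pm w$ of zeros of $dF$. We take $F^{1/r}\sim w$ near $\infty$ and $F^{1/m}\sim q/w$ near $0$.

\begin{theorem}\label{thm:football}
Let $n>0$ and $2g-2+n>0$. For each $i$ choose one of the two fixed points, of order $r_i$, an odd $j_i\in(0,2r_i)$, and $k_i\ge0$. Then
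\begin{multline*}
\frac1{(2\pi i)^n}\oint\!\cdots\!\oint\omega^0_{g,n}\prod_{i=1}^nF(w_i)^{2k_i+j_i/r_i}\\
=2^{g-1+n}\prod_{i=1}^n\varepsilon_{j_i,r_i}(-4)^{k_i+1}\Big(\frac{j_i}{2r_i}\Big)_{k_i+1}\sum_{d\ge0}q^d\langle\be_{j_1,r_1}\psi^{k_1},\dots,\be_{j_n,r_n}\psi^{k_n}\rangle_{g,n,d}.
\end{multline*}
The contours are counterclockwise circles, large for $p_{\sigma_2}$ and small for $p_{\sigma_1}$.
\end{theorem}

\begin{proof}
Take $c_{b_0}=q^m$, $c_{b_1}=c_{b_2}=1$, and all other $c_e$ equal to zero. Then $\fg=0$, and with $Y=w^2$ we have
\[
\eta=\sqrt2\,w,\qquad x=-\frac{F^2}4-2t\log w,\qquad y=\frac F{\sqrt2\,t}.
\]
The Prym kernel is the one displayed above.

At $\sigma_2$ we have $(\Psi+\Psi')(b_0)=(1-m/r)/2<1/2$, and similarly at $\sigma_1$. By the proof of Lemma \ref{lma:degree}, all terms of $L(1)$ after the first at each fixed point are $O(z^{-2})$. So $\tau=m\log q\cdot D_0$, and the divisor equation gives degree $d$ the weight $q^d$. It also multiplies our insertions by scalar factors $e^{\tau/z}$, which tend to $1$ as $t\to0$.

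\emph{Step 1: the limit of the recursion.} As $t\to0$, the zeros of $dx$ tend to the zeros of $F$ and of $dF$. These are simple and distinct. Write the residues in the recursion as integrals over fixed small circles.

Near a zero of $F$ we have $F(\hat w)\to-F(w)$, so the recursion kernel is $O(t)$. Near a zero of $dF$, the equation $x(w)=x(\hat w)$ gives
\[
y(w)-y(\hat w)=-\frac{4\sqrt2\,(\log w-\log\hat w)}{F(w)+F(\hat w)}.
\]
Thus $(y(w)-y(\hat w))\,dx$ tends to $\sqrt2(\log w-\log\hat w)\,dF$. By induction on $2g-2+n$,
\begin{equation}\label{eq:limit}
\lim_{t\to0}\omega_{g,n}=2^{-(2g-2+n)/2}\,\omega^0_{g,n},
\end{equation}
locally uniformly away from the zeros of $F\,dF$.

\emph{Step 2: a basis that survives in the limit.} Let $\varphi_1,\dots,\varphi_{m+r}$ be the monomials $u^{b_0}$, $u^{b_2}$, and $u^v$ for the nonzero box elements $v$. They are flat. Up to constants, the functions $\rho(\varphi_i)/d\log w$ are
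\[
w^J\quad(J\text{ odd},\ -m\le J\le r),\qquad Fw^J\quad(J\text{ even},\ -m<J<r,\ J\ne0).
\]
These form a basis of the odd Laurent polynomials with exponents between $1-2m$ and $2r-1$. A nonzero polynomial of this kind has fewer than $m+r$ pairs of zeros in $\bC^*$, so it cannot vanish at all the zeros of $F\,dF$. Hence the forms $D^k\theta_{\varphi_i}$ are linearly independent at $t=0$.

The coefficients of $\omega_{g,n}$ in this basis are rational in $t$ and $q$. By \eqref{eq:limit}, they are regular at $t=0$. Each descendant correlator involves only finitely many degrees, since $-K_\cX\cdot D_1>0$ and the moduli spaces of positive degree are proper. So the identity of Corollary \ref{cor:desc}, expanded in the $z_i^{-1}$, is an identity of meromorphic functions of $t$ and $\log q$. In particular it holds for small $t$.

\emph{Step 3: the limit of the functionals.} Consider $\sigma=\sigma_2$, with $b=b_1$ and $b'=b_2$. At $w=\infty$, an odd form has a unique expansion in the forms $F^{\lambda-1}dF$ with $r\lambda$ odd. Define $G_j$ on such expansions by
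\[
G_j(F^{-j/r-2k-1}dF)=\frac1{(-4z)^{k+1}(j/2r)_{k+1}},\qquad k\in\bZ,
\]
and by zero on the other terms. Put $x_0=-F^2/4$. Then $G_j$ kills $(z\,d+dx_0)F^\lambda$, and hence it kills the image under $z\,d+dx_0$ of every odd function. We claim that
\begin{equation}\label{eq:G}
G_j(\rho(u^f))=\frac{\sqrt2\,\varepsilon_{j,r}}r\lim_{t\to0}(L(u^f),\be_{j,r})
\end{equation}
for all $f\in N\cap|\Sigma|$ of positive height.

Write $\partial=\partial/\partial c_{b_0}$. We have
\[
(z\partial+\partial x_0)(F^{\lambda-1}dF)=(z\,d+dx_0)(F^{\lambda-1}\partial F),
\]
and \eqref{eq:gauss} gives $(z\partial+\partial x_0)\rho(u^f)=\rho(u^{f+b_0})$. Therefore $z\partial\,G_j(\rho(u^f))=G_j(\rho(u^{f+b_0}))$. By Taylor's formula and \eqref{eq:L}, it suffices to prove \eqref{eq:G} with $F=w^r$ on the left and $\ell_\sigma$ in place of $L$ on the right.

Abbreviate $\Psi=\Psi(f)$, $\Psi'=\Psi'(f)$ and $h=2\Psi+\Psi'$. For $F=w^r$, formula \eqref{eq:gauss} reads
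\[
\rho(u^f)=\frac{\sqrt2}r\,F^{\Psi'-1}\,e^{-x_0/z}\big((z\partial_F)^{h-1}e^{x_0/z}\big)\,dF.
\]
Integrating by parts $h-1$ times, we obtain
\begin{equation}\label{eq:Gvalue}
G_j(\rho(u^f))=\frac{\sqrt2}r(-z)^{h-1}\prod_{i=1}^{h-1}(\Psi'-i)\cdot G_j(F^{-2\Psi}dF).
\end{equation}

Let $f_j$ be the lattice point with $(\Psi',h)=(1-j/r,2)$ if $j\le r$, and $(\Psi',h)=(2-j/r,1)$ if $j>r$. It is a box element, except that $f_r=b$. In all cases $(\ell_\sigma(u^{f_j}),\be_{j,r})=1$, and \eqref{eq:Gvalue} at $f=f_j$ equals $\sqrt2\,\varepsilon_{j,r}/r$. Both sides of \eqref{eq:G} vanish unless $n=\Psi-\Psi(f_j)$ is an integer.

Suppose that $n\in\bZ$. Put $\epsilon=-\sw/z$, so that $\sw'/z=2\epsilon$, and put $A=\Psi(f_j)+\epsilon$. By \eqref{eq:ell}, $\ell_\sigma(u^f)$ is proportional to $(-z)^{\Psi+\Psi'}\Gamma(\Psi+\epsilon)\Gamma(\Psi'-2\epsilon)$, with a factor independent of $f$. The identity $(2A)_{2n}=4^n(A)_n(A+\frac12)_n$ shows that it is also proportional to
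\[
\frac{(-z)^{h-1}\prod_{i=1}^{h-1}(\Psi'-2\epsilon-i)}{(-4z)^n(A+\frac12)_n}.
\]
This expression is regular at $\epsilon=0$, where it is nonzero for $f=f_j$ and depends on $f$ in the same way as \eqref{eq:Gvalue}. This proves \eqref{eq:G}.

\emph{Step 4: conclusion.} At $t=0$, equations \eqref{eq:D} and \eqref{eq:theta} give $G_j(D^k\theta_\varphi)=z^{-k-1}G_j(\rho(\varphi))$. So on the basis of Step 2, the functional $\cL_{\be_{j,r},z}$ tends to $r\,G_j/(\sqrt2\,\varepsilon_{j,r})$. By definition,
\[
[z^{-k-1}]\,r\,G_j(\theta)=\frac1{(-4)^{k+1}(j/2r)_{k+1}}\cdot\frac1{2\pi i}\oint F^{2k+j/r}\theta.
\]
The same argument applies at $\sigma_1$ in the coordinate $q/w$. There $d\log w$ and the orientation of the circle both change sign, so the resulting formula is the same. The theorem follows from Corollary \ref{cor:desc} and \eqref{eq:limit}.
\end{proof}

\begin{remark}
For $m=r=q=1$, one step of the recursion gives
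\[
\omega^0_{1,1}=\sum_{j>0\text{ odd}}\frac{j(j^2+3)}{48}\,w^{-j-1}dw
\]
near $w=\infty$. The theorem then yields $\langle[\mathrm{pt}]\psi\rangle_{1,1,1}=-1/12$, in agreement with \cite{MP,GKLS}.
\end{remark}

\end{document}
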